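# The exact strength of the coinductive definition of infinitary rewriting

Claude

*Autonomous unpublished manuscript*

## Abstract

Endrullis, Hansen, Hendriks, Polonsky and Silva characterised strongly convergent rewriting as a least fixed point of a greatest fixed point. We strengthen their theorem by showing that stage $\alpha$ of the least fixed point is exactly reachability in at most $\omega^{1+\alpha}$ steps. We extend this to strong partial order convergence for arbitrary rewrite systems, and prove that no formula of the same calculus defines weak convergence.

We also show that the $\mu\nu$ alternation is necessary, already for a one-rule system. For a fixed finite system, reachability between finite terms is $\Sigma^1_2$-complete. Infinitary strong and weak normalisation of finite systems are $\Pi^1_2$-complete and $\Pi^1_3$-complete. Each of these three problems lies one level higher than previously stated.

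## 1. Known and new results

Let $T$ be the set of finite and infinite terms. Write $\to_\varepsilon$ for root steps and $;$ for relational composition. The *lifting* of a relation $X$ is
$$\overline X=\{(h(s_1,\dots,s_n),h(t_1,\dots,t_n)) : s_i\,X\,t_i\text{ for all }i\}\cup\mathrm{id}.$$
Write $\Rightarrow_m$ for reachability by strongly convergent reductions in the metric sense [12]. Write $\Rightarrow_p$ for Bahr's strong partial order convergence [2], in which a position that never settles becomes $\bot$ in the limit. A superscript bounds the length of the reduction.

### Previous results

Endrullis, Hansen, Hendriks, Polonsky and Silva [7] proved, for every term rewriting system (TRS),
$$\Rightarrow_m\;=\;\mu X.\,\nu Y.\,(\to_\varepsilon\cup\,\overline X)^*;\overline Y. \tag{1}$$
The journal version [8] uses $\to$ in place of $\to_\varepsilon$. The conclusion of [7] asks whether the framework extends to other notions of infinitary rewriting, in particular to those producing $\bot$ in the limit. For orthogonal systems with finite left-hand sides, Bahr [2] reduces $\Rightarrow_p$ to $\Rightarrow_m$ in an extended system, so (1) applies indirectly in that case.

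Cerda and Saurin [3] extend the metric theorem to general non-wellfounded syntax, and index its stages by ordinals. They observe that a reduction of length $\gamma$ is captured at stage $\gamma$, and stress that their indices do not correspond to lengths. The first stage is known to describe length at most $\omega$ [9]. Czajka [4] uses a second iterate for length at most $\omega^2$. For left-linear systems with finite left-hand sides, the Compression Lemma [12] shows that the first stage suffices.

Endrullis [6] proved that reachability is $\Sigma^1_1$-hard, infinitary strong normalisation ($\mathrm{SN}^\infty$) is $\Pi^1_1$-hard, and infinitary weak normalisation ($\mathrm{WN}^\infty$) is $\Pi^1_2$-hard. That note also asserts matching upper bounds, which Theorems D and E below refute. The arguments for those bounds quantify over codes of reductions. Since being a well-order is $\Pi^1_1$, this costs one more level than is counted there.

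### New results

Put $B=T\times\{\bot\}$. For a relation $A$, define
$$\mathrm{Lim}_m(A)=\nu Y.\,A;\overline Y,\qquad
\mathrm{Lim}_p(A)=\nu Y.\,\big(A;\overline Y\;\cup\;(\nu Z.\,A;\to_\varepsilon;Z);B\big).$$
Fix either mode, $m$ or $p$, and drop the subscript. Let
$$F(X)=\mathrm{Lim}\big((\to\cup\,\overline X)^*\big),\qquad I_\alpha=F\Big(\bigcup_{\beta<\alpha}I_\beta\Big).$$
Define $F^\varepsilon$ and $I^\varepsilon_\alpha$ likewise, using $(\to_\varepsilon\cup\,\overline X)^*$. In mode $m$, the relation $\mu F^\varepsilon$ is the right side of (1), and the $I_\alpha$ are the ordinal-indexed first-order relations of [3].

**Theorem A (exact stages).** For every TRS, in both modes, and for every ordinal $\alpha$,
$$I_\alpha=\;\Rightarrow^{\le\omega^{1+\alpha}}\qquad\text{and}\qquad I^\varepsilon_\alpha\subseteq I_\alpha\subseteq I^\varepsilon_{\omega+\alpha}.$$
Consequently $I^\varepsilon_\alpha=I_\alpha$ for $\alpha\ge\omega^2$, and $\mu F=\mu F^\varepsilon=\;\Rightarrow$.

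Thus both strong modes are definable in the *relational calculus*
$$e::=\;\to_\varepsilon\;\mid\;\mathrm{id}\;\mid\;B\;\mid\;X\;\mid\;e\cup e\;\mid\;e;e\;\mid\;\overline e\;\mid\;\mu X.e\;\mid\;\nu X.e,$$
where $e^*$ abbreviates $\mu Z.\,\mathrm{id}\cup e;Z$. The other two standard modes are not.

**Theorem B (weak convergence).** For the orthogonal TRS $f(x,y)\to f(x,g(x,y))$, no expression of this calculus defines weakly convergent reachability, in either the metric or the partial order sense.

**Theorem C (the alternation is necessary).** Consider the single rule $E(x,x)\to\mathsf{ok}$, over a signature with one further binary symbol. In both modes:

1. The relation $\Rightarrow$ is not analytic.
2. It is not definable by any $\nu\mu$-system of rules (Section 5). In particular, every expression defining it has a $\nu$-subexpression containing a free variable that is bound further out by $\mu$.
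3. The stages $I_\alpha$ and $I^\varepsilon_\alpha$ increase strictly through all countable ordinals.

A *finite TRS* has a finite signature and finitely many rules, all with finite sides. Let $\delta^1_2$ be the least ordinal that is not the order type of a $\Delta^1_2$ well-ordering of a subset of $\mathbb N$.

**Theorem D (exact complexity).** In both modes:

1. For finite TRSs, $\Rightarrow$ is $\Sigma^1_2$, uniformly in the TRS.
2. There is a finite TRS $U$, with exactly one non-left-linear rule, in which reachability between finite ground terms is $\Sigma^1_2$-complete.
3. In a finite TRS, if $s,t$ are finite and $s\Rightarrow t$, then $s\Rightarrow^{<\delta^1_2}t$. For $U$, no smaller ordinal works.

**Theorem E (normalisation).** For finite TRSs, $\mathrm{SN}^\infty$ is $\Pi^1_2$-complete and $\mathrm{WN}^\infty$ is $\Pi^1_3$-complete.

## 2. Preliminaries

### Reductions

Symbols have finite arity, and there are countably infinitely many variables. In a rule $\ell\to r$, the term $\ell$ is not a variable and contains all variables of $r$. Rules may be infinite or non-left-linear. Terms may contain a constant $\bot$ that occurs in no rule. In mode $m$ this constant is inert and may be omitted throughout.

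A *$p$-reduction* of length $\theta$ consists of terms $(t_\iota)_{\iota\le\theta}$ and steps $t_\iota\to t_{\iota+1}$ at positions $\pi_\iota$, such that
$$t_\lambda=\liminf_{\iota\to\lambda}t_\iota[\bot]_{\pi_\iota}$$
at every limit $\lambda\le\theta$ [2].

We use this condition position by position. Call $\pi$ *quiet* at $\lambda$ if, on some final segment of $\lambda$, no step occurs at a prefix of $\pi$, including $\pi$ itself. Then:

- **(L1)** If $\pi$ is quiet, $t_\lambda$ has at $\pi$ the symbol that $t_\iota$ eventually has there, if any.
- **(L2)** If $\pi$ is not quiet but all its proper prefixes are, $t_\lambda$ has $\bot$ at $\pi$.

These clauses always determine a limit term. An *$m$-reduction* is a $p$-reduction in which (L2) never applies. Since arities are finite, this says exactly that the depth of the steps tends to infinity at every limit, which is the usual strong convergence. The two *weak* modes instead require $t_\lambda=\lim t_\iota$ and $t_\lambda=\liminf t_\iota$, respectively.

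Unless stated otherwise, "reduction" refers to a strong mode. Both strong modes have the following properties.

**(R1)** Reductions can be cut at any index, finitely concatenated, and placed in a context.

**(R2)** A reduction from $h(s_1,\dots,s_n)$ without root steps ends in some $h(t_1,\dots,t_n)$. Its steps inside argument $i$ form a reduction from $s_i$ to $t_i$ of no greater length. Indeed, (L1) and (L2) at $i\pi$ do not involve the other arguments.

**(R3)** If a reduction has infinitely many root steps, (L2) gives the term $\bot$ at the supremum of the first $\omega$ of them. Since $\bot$ is a normal form, the reduction ends there. In particular, an $m$-reduction has finitely many root steps.

**(R4)** Every reduction is countable. By (R3), it splits into countably many root steps and segments without root steps. By (R2) and induction on $d$, it therefore has countably many steps at each depth $d$.

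### Derivations

Fix a finite signature and a closed expression $e$ whose bound variables are distinct. A *derivation* is a possibly infinite tree labelled by triples $(u,e',v)$, where $e'$ is a subexpression of $e$. We call $u$ the *source* and $v$ the *target* of the node. The local rules are:

- A node for $\to_\varepsilon$, $\mathrm{id}$ or $B$ is a leaf whose pair $(u,v)$ belongs to that relation.
- A node for a union, a fixed point or a variable has one child with the same pair. Its expression is, respectively, a disjunct, the body, or the fixed point expression binding the variable.
- A node $(u,e_1;e_2,v)$ has children $(u,e_1,w)$ and $(w,e_2,v)$.
- A node $(u,\overline{e_1},v)$ is either a leaf with $u=v$, or a *lifting node*. In the latter case $u=h(\vec u)$ and $v=h(\vec v)$, and the children are $(u_i,e_1,v_i)$.

On each infinite branch, the outermost variable visited infinitely often must be bound by $\nu$.

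The standard game semantics of fixed point logic [10] says that $(s,t)$ belongs to the relation defined by $e$ if and only if $(s,e,t)$ has a derivation. Derivations are the verifier's winning strategies.

### Descriptive set theory

We use the usual closure properties and hierarchy theorems, and the following classical facts [11, 13].

- The set of well-founded trees on $\mathbb N$ is $\Pi^1_1$ and not analytic.
- Every nonempty $\Pi^1_1$ set of reals has a $\Delta^1_2$ member (the Kondô–Addison basis theorem).
- For every $\Sigma^1_2$ set $P\subseteq\mathbb N\times2^\omega$, there is a decidable $Q$ such that
$$(n,\xi)\in P\iff\exists\zeta\in2^\omega\ \forall\varphi\in\mathbb N^\omega\ \exists k\ Q\big(n,(\xi\oplus\zeta){\restriction}k,\varphi{\restriction}k\big). \tag{2}$$
Here $\xi\oplus\zeta=\xi_0\zeta_0\xi_1\zeta_1\cdots$.

## 3. Proof of Theorem A

Let $\kappa=\omega^\gamma$ with $\gamma\ge1$. Then $\kappa$ is a limit ordinal, and finite sums of ordinals below $\kappa$ remain below $\kappa$. Let $N_\kappa$ relate $s$ to $t$ when some reduction from $s$ to $t$ has length less than $\kappa$ and finitely many root steps. This relation is reflexive and transitive.

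**Lemma 1.** In both modes, $\mathrm{Lim}(N_\kappa)=\;\Rightarrow^{\le\kappa}$.

*Proof.* For $\supseteq$, we show that $\Rightarrow^{\le\kappa}$ is a post-fixed point of the defining operator. Take a reduction of length at most $\kappa$.

If it has finitely many root steps, cut it just after the last one, or at the start if there is none. The first part has length zero or a successor, so it lies in $N_\kappa$. By (R2), the second part lies in $\overline{\Rightarrow^{\le\kappa}}$.

Otherwise the mode is $p$. By (R3), the reduction ends in $\bot$ and supplies an infinite $(N_\kappa;\to_\varepsilon)$-chain from its source. For any $R$, the relation $\nu Z.\,R;Z$ consists of the pairs whose first component starts an infinite $R$-chain. So the second disjunct applies.

For $\subseteq$, we refine the depth-by-depth construction of [7]. Put $Y=\mathrm{Lim}(N_\kappa)$, which is reflexive, and suppose $s\,Y\,t$. Starting with $s_\varepsilon=s$, unfold the fixed point to choose, for every position $\pi$ of $t$, a term $s_\pi$ with $s_\pi\,Y\,t|_\pi$. At each position we obtain one of the following.

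1. There is a term $u_\pi$ with $s_\pi\,N_\kappa\,u_\pi$ whose root is that of $t|_\pi$ and whose arguments are the $s_{\pi i}$. The identity case of lifting is included, because $Y$ is reflexive.
2. The mode is $p$, $t|_\pi=\bot$, and there is an infinite $(N_\kappa;\to_\varepsilon)$-chain $s_\pi=v^\pi_0,v^\pi_1,\dots$.

Build a reduction in rounds $n=0,1,\dots$. In round $n$:

- at each position $\pi$ of type 1 with $|\pi|=n$, reduce $s_\pi$ to $u_\pi$;
- at each position $\pi$ of type 2 with $|\pi|\le n$, reduce $v^\pi_{n-|\pi|}$ to $v^\pi_{n-|\pi|+1}$, ending with a step at $\pi$.

By induction on $n$, the required subterms are present when round $n$ starts. Each round acts at finitely many pairwise disjoint positions, so it has length below $\kappa$. The total length is therefore at most $\kappa$.

At a position $\pi$ of type 1, the symbol agrees with $t$ after round $|\pi|$, and no later step occurs at a prefix of $\pi$. If only finitely many rounds are nonempty, all positions have type 1, so the last term is $t$.

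Otherwise the total length is a limit. At that limit, positions of type 1 are quiet. A position of type 2 has quiet proper prefixes and is itself rewritten cofinally often. By (L1) and (L2), the limit agrees with $t$ at every position of $t$, so it equals $t$. In mode $m$ there are no positions of type 2, and the result is an $m$-reduction. ∎

**The stages $I_\alpha$.** We use induction on $\alpha$. Put $\kappa=\omega^{1+\alpha}$ and $V=\bigcup_{\beta<\alpha}I_\beta$. By Lemma 1, it suffices to prove
$$(\to\cup\,\overline V)^*=N_\kappa. \tag{3}$$

The induction hypothesis gives $V\subseteq\;\Rightarrow^{<\kappa}$. Reducing the arguments one after another shows $\overline V\subseteq N_\kappa$. This proves $\subseteq$ in (3).

For $\supseteq$, it suffices to treat a reduction of length $\theta<\kappa$ without root steps. If $\alpha=0$, it is finite and we are done. If $\alpha>0$, then $\theta\le\omega^{1+\beta}\cdot k$ for some $\beta<\alpha$ and finite $k$. Cut the reduction into at most $k$ pieces of length at most $\omega^{1+\beta}$. By (R2) and the induction hypothesis, each piece lies in $\overline{I_\beta}$. This proves (3).

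**The stages $I^\varepsilon_\alpha$.** Monotonicity gives $I^\varepsilon_\alpha\subseteq I_\alpha$. By induction on $d$, every step at depth $d$ lies in $I^\varepsilon_d$. Hence, if $V\supseteq\bigcup_{d<\omega}I^\varepsilon_d$, then $\to\;\subseteq\;\to_\varepsilon\cup\,\overline V$, and so $F^\varepsilon(V)=F(V)$. Induction on $\alpha$ now gives $I_\alpha\subseteq I^\varepsilon_{\omega+\alpha}$.

Finally, $\omega+\alpha=\alpha$ for $\alpha\ge\omega^2$, and a least fixed point is the union of its stages. ∎

## 4. Proof of Theorem B

Let $s=f(x,y)$ and $t=f(x,g(x,g(x,\dots)))$. Repeated root steps from $s$ converge weakly to $t$ in both senses. Neither kind of weak reduction introduces a new variable.

Suppose $(s,e,t)$ has a derivation. We construct a derivation of $(s,e,t')$ in which $t'$ contains a third variable $z$. This proves the theorem.

**Tracing.** An *occurrence* is an occurrence of $x$ in the source or target of a node of the derivation. Every occurrence outside the source of the root node has a unique *predecessor*, defined as follows.

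- For an occurrence in the source of a child, take the corresponding occurrence in the source of its parent. For the second child of a composition, use instead the target of the first child.
- For an occurrence in the target of an inner node, take the corresponding occurrence in the target of a child. This is the only child, the second child of a composition, or the relevant argument of a lifting node.
- In the target of an identity leaf, including the identity case of lifting, take the same position in its source.
- In the target of a leaf $f(u,v)\to_\varepsilon f(u,g(u,v))$, the positions $1\pi$, $21\pi$, $22\pi$ have predecessors $1\pi$, $1\pi$, $2\pi$ in its source.

Targets of $B$-leaves contain no occurrences.

Call an occurrence *traced* if finitely many predecessor steps lead from it to the source of the root node. Replace every untraced occurrence by $z$. An occurrence and its predecessor are treated alike, so every local rule remains valid. The tree and its expressions are unchanged, so the branch condition also remains valid.

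We thus have a derivation of some $(s,e,t')$. It remains to show that some occurrence in $t$ is untraced.

**Bounding the depth of traced occurrences.** A *crossing* of a node $N$ is a finite predecessor chain from its target back to the first visit to its source, read in the forward direction. A predecessor chain can leave the subtree at a node only through that node's source. Hence a crossing of an inner node decomposes into shorter crossings: of both children in order for a composition, and of one child otherwise.

Call an occurrence *clean* if no $f$ lies above it in its term. Call it *almost clean* if no $f$ lies above it except possibly at the root. Let $k(N)\le\infty$ count the $\to_\varepsilon$-leaves reachable from $N$ by a downward path containing no lifting node.

We claim the following for every crossing of $N$.

1. If it starts clean, it ends clean and at the same depth.
2. If it starts almost clean, it ends almost clean, $k(N)$ is finite, and the depth increases by at most $k(N)$.

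We use induction on the length of the crossing. Identity leaves are immediate. At a $\to_\varepsilon$-leaf, claim 1 is vacuous and claim 2 follows from the displayed positions. At union, fixed point, variable and composition nodes, apply the induction hypothesis to the children in order; $k(N)$ is the sum of their values.

At a lifting node, $k(N)=0$. An almost clean occurrence in its source corresponds to a clean occurrence in the source of a child. Claim 1 for that child gives both claims for $N$. This completes the induction.

The occurrence of $x$ in $s$ is almost clean. By claim 2 at the root node, the traced occurrences in $t$ have bounded depth. But $t$ contains $x$ at arbitrarily large depths, so $t'$ contains $z$. ∎

## 5. Proof of Theorem C

Call a TRS *graded* if its symbols have levels in $\mathbb N$ such that every right-hand side is a non-variable whose root has lower level than the root of the left-hand side.

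**Lemma 2.** In a graded TRS, all four modes of convergence coincide.

*Proof.* Suppose (L2) applies at $\pi$ in a $p$-reduction. From some index on, there are no steps strictly above $\pi$ and infinitely many at $\pi$. Each step at $\pi$ lowers the level there, and the symbol is unchanged between consecutive such steps. This is impossible, so every $p$-reduction is an $m$-reduction.

Now take a weak reduction and use induction on its limit indices $\lambda$. The steps below $\lambda$, completed by (L1) and (L2), form a $p$-reduction and hence an $m$-reduction. Its limit is both $\lim t_\iota$ and $\liminf t_\iota$, so it equals $t_\lambda$. ∎

**Lemma 3.** For finite TRSs and both strong modes, $\Rightarrow$ is uniformly $\Sigma^1_2$. If a real $w$ codes a well-order of type $\theta+1$, then $\Rightarrow^{\le\theta}$ is $\Sigma^1_1(w)$.

*Proof.* By (R4), a reduction is coded by a real. The code specifies a linear order with endpoints on a subset of $\mathbb N$, together with the terms, positions and rules attached to its elements.

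Being a well-order is $\Pi^1_1$. The conditions on successor steps, the clauses (L1) and (L2), and the condition that (L2) never applies are arithmetical. So the set of codes is $\Pi^1_1$, and reachability is $\Sigma^1_2$.

For length at most $\theta$, use initial segments of the order coded by $w$. The well-ordering condition is then unnecessary. ∎

This also proves Theorem D(1).

A *$\nu\mu$-system* consists of a Polish space of judgements and two analytic sets of rule instances, called inductive and coinductive. Each instance has finitely many premises. A proof is a tree of instances in which every infinite branch contains infinitely many coinductive instances. The system *defines* a relation $R$ if, for some Borel map $j$, we have $s\,R\,t$ exactly when $j(s,t)$ is provable.

This notion includes purely inductive and purely coinductive rule systems. It allows auxiliary predicates and arbitrary analytic side conditions.

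**Lemma 4.** Every relation defined by a $\nu\mu$-system is analytic.

*Proof.* Labelled finitely branching trees can be coded as points of a Polish space. Local correctness is a countable conjunction of analytic conditions.

By König's lemma, the branch condition is equivalent to the following: for every $n$ there is $d$ such that every path of length $d$ from the root contains at least $n$ coinductive instances. This is a Borel condition. So the set of proofs is analytic, and hence so are its set of conclusions and the preimage of that set under $j$. ∎

Suppose no $\nu$-subexpression of an expression $e$ has a free $\mu$-bound variable. A branch of a derivation can leave a subexpression only through one of its free variables. So if some $\nu$-variable is visited infinitely often, the outermost variable visited infinitely often is also a $\nu$-variable. Over a finite TRS, the derivations for $e$ therefore form a $\nu\mu$-system, whose coinductive instances are the visits to $\nu$-variables.

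**The one-rule system.** The use of $E(x,x)$ to test a limit goes back to the counterexample to compression in [5]. We nest this test along a tree.

Let $G$ be the additional binary symbol, and let $\Omega=G(\mathsf{ok},\Omega)$. This is a normal form. For a prefix-closed set $\tau\subseteq\mathbb N^*$, put $\tau_n=\{\sigma:n\sigma\in\tau\}$. Define corecursively
$$[\varnothing]=\mathsf{ok},\qquad[\tau]=E\big(G([\tau_0],G([\tau_1],\dots)),\,\Omega\big)\quad(\tau\ne\varnothing).$$
The map $\tau\mapsto[\tau]$ is continuous. The TRS is graded, so the mode is irrelevant. We claim that
$$[\tau]\Rightarrow\mathsf{ok}\iff\tau\text{ is well-founded}. \tag{4}$$
The empty tree is trivial, so let $\tau\neq\varnothing$.

If $\tau$ is well-founded, use induction on its rank to reduce $[\tau_0],[\tau_1],\dots$ to $\mathsf{ok}$ in turn. These reductions occur at increasing depths, so their concatenation converges to $E(\Omega,\Omega)$. One more step gives $\mathsf{ok}$.

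Conversely, use induction on the length of a reduction $[\tau]\Rightarrow\mathsf{ok}$. Before its first root step, the first argument must have been reduced to $\Omega$. No rule has root $G$. By repeated use of (R2), every $[\tau_n]$ reduces to $\mathsf{ok}$ by a strictly shorter reduction. So all $\tau_n$ are well-founded, and hence so is $\tau$.

By (4), $\Rightarrow$ is not analytic, which is part 1. Lemma 4 and the paragraph following it give part 2.

For part 3, suppose $I_\alpha=I_{\alpha+1}$ or $I^\varepsilon_\alpha=I^\varepsilon_{\alpha+1}$ for a countable $\alpha$. That stage is then the least fixed point. Theorem A gives $\Rightarrow\;=\;\Rightarrow^{\le\omega^{1+\alpha}}$, which is analytic by Lemma 3. This contradicts part 1. ∎

## 6. Proof of Theorem D

Identify binary streams with infinite terms over unary symbols $0,1$. Identify $n\in\mathbb N$ with the term $S^n(\mathsf{nil})$.

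### A machine

Fix a $\Sigma^1_2$ set $P\subseteq\mathbb N\times2^\omega$, with $Q$ as in (2). We use a register machine with a one-way binary input stream and random assignment, as in [1]. Each state carries one instruction, of one of these kinds:

- increment a register;
- test a register for zero, and decrement it otherwise;
- read the next input bit and branch on it;
- assign an arbitrary natural number to register 1;
- halt.

The machine starts in state $q_0$ with input stream $\eta$, with $n$ in register 1, and with all other registers zero. It first saves $n$. For $k=0,1,\dots$, it tests $Q(n,\eta{\restriction}k,\varphi{\restriction}k)$ and halts if the test succeeds. Otherwise it reads another bit and chooses $\varphi(k)$. Finite sequences are stored as numerical codes. By (2),
$$(n,\xi)\in P\iff\text{for some }\zeta,\text{ all runs on }(\xi\oplus\zeta,n)\text{ halt}. \tag{5}$$

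Represent a configuration by a term $q(\eta,n_1,\dots,n_r)$, where $\eta$ is the unread input. A deterministic instruction is described by one or two left-linear transition patterns $\ell\vdash\ell'$. For example, a read instruction has patterns $q(i(w),\vec x)\vdash q'_i(w,\vec x)$ for $i=0,1$. Exactly one pattern matches any configuration in a deterministic state.

### The rewrite system

The system $R_P$ has the following general rules, for $i,j\in\{0,1\}$:
$$E(x,x)\to K(x),\qquad D(K(x))\to\mathsf{ok},\qquad H(K(w),x)\to q_0(w,x,\mathsf{nil},\dots,\mathsf{nil}),$$
$$a\to i(a),\qquad b\to i(b),\qquad\mathsf{zip}(i(w))\to i(j(\mathsf{zip}(w))),\qquad c\to G(\mathsf{ok},c).$$

For each deterministic transition $\ell\vdash\ell'$, add
$$\ell\to D(E(\ell',\mathsf{ok})).$$
For each halting state $q$, add $q(w,\vec x)\to\mathsf{ok}$.

For each choice state $q$ with successor state $q'$, add a new symbol $\hat q$ and the rules
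$$q(w,x,\vec y)\to D(E(\hat q(w,\mathsf{nil},\vec y),c)),$$
$$\hat q(w,x,\vec y)\to G\big(q'(w,x,\vec y),\hat q(w,S(x),\vec y)\big).$$

The system is finite, and only the rule for $E$ is non-left-linear. It is graded by the following levels:

| Level | Symbols |
|---|---|
| 3 | $H$ |
| 2 | machine states |
| 1 | $D,E,a,b,c,\mathsf{zip}$ and the $\hat q$ |
| 0 | all others |

By Lemma 2, the mode is irrelevant.

We will use the following observation.

**(†)** In a reduction from $D(E(u,v))$ or $H(E(u,v),n)$ to $\mathsf{ok}$, there is a first step at position $\varepsilon$ or $1$. This must be a step $E(w,w)\to K(w)$ at position $1$. By (R2), both $u$ and $v$ reduce to $w$ by reductions strictly shorter than the given one.

**Lemma 5.** A configuration $\gamma$ reduces to $\mathsf{ok}$ if and only if all runs from $\gamma$ halt.

*Proof.* If $\gamma=q(\eta,n_1,\vec m)$ is a choice configuration, write
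$$\gamma_n=q'(\eta,n,\vec m),\qquad\hat\gamma_n=\hat q(\eta,n,\vec m).$$
The $\gamma_n$ are its successors.

Suppose all runs halt, and use induction on the well-founded tree of runs. A halting configuration rewrites to $\mathsf{ok}$. A deterministic configuration with successor $\gamma'$ satisfies
$$\gamma\to D(E(\gamma',\mathsf{ok}))\Rightarrow D(E(\mathsf{ok},\mathsf{ok}))\to^2\mathsf{ok}.$$
For a choice configuration, we have
$$\hat\gamma_n\to G(\gamma_n,\hat\gamma_{n+1})\Rightarrow G(\mathsf{ok},\hat\gamma_{n+1}).$$
Concatenating these reductions at increasing depths gives $\hat\gamma_0\Rightarrow\Omega$. Also $c\Rightarrow\Omega$. Hence $\gamma\Rightarrow D(E(\Omega,\Omega))\to^2\mathsf{ok}$.

Conversely, use induction on the length $\theta$ of a reduction $\gamma\Rightarrow\mathsf{ok}$. The arguments of $\gamma$ are normal forms, so the first step is the unique root step. The halting case is trivial. In the deterministic case, (†) gives $\gamma'\Rightarrow^{<\theta}\mathsf{ok}$, and the induction hypothesis applies.

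In the choice case, (†) gives a common reduct of $\hat\gamma_0$ and $c$ by reductions shorter than $\theta$. Suppose $\hat\gamma_n$ and $c$ have such a common reduct. The possible reducts are as follows.

- A reduct of $\hat\gamma_n$ is either $\hat\gamma_n$ itself or $G(u,v)$, where $\gamma_n\Rightarrow u$ and $\hat\gamma_{n+1}\Rightarrow v$.
- A reduct of $c$ is either $c$ itself or $G(\mathsf{ok},v)$, where $c\Rightarrow v$.

By (R2), the component reductions are no longer than the original ones. The common reduct must have the form $G(\mathsf{ok},v)$. So $\gamma_n\Rightarrow^{<\theta}\mathsf{ok}$, and $\hat\gamma_{n+1}$ and $c$ again have a common reduct by reductions shorter than $\theta$.

By induction on $n$, every $\gamma_n$ reduces to $\mathsf{ok}$ in fewer than $\theta$ steps. The induction hypothesis on $\theta$ shows that all runs from every $\gamma_n$ halt. ∎

Put $\mathsf{start}(v,n)=H(E(a,v),n)$.

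**Lemma 6.** In $R_P$,
$$\mathsf{start}(\mathsf{zip}(\xi),n)\Rightarrow\mathsf{ok}\iff(n,\xi)\in P,$$
$$\mathsf{start}(b,n)\Rightarrow\mathsf{ok}\iff\exists\xi\ (n,\xi)\in P.$$

*Proof.* The reducts of $a$ are the finite binary words followed by $a$, together with all binary streams. No reduct of $b$ or $\mathsf{zip}(\xi)$ contains $a$. So the common reducts of $a$ and $b$ are exactly the streams. The common reducts of $a$ and $\mathsf{zip}(\xi)$ are exactly the streams $\xi\oplus\zeta$.

Let $v$ be $b$ or $\mathsf{zip}(\xi)$. By (†), a reduction from $\mathsf{start}(v,n)$ to $\mathsf{ok}$ passes through $H(K(\eta),n)$, for a common reduct $\eta$ of $a$ and $v$. Conversely, each such term is reachable. Its only rewrite step leads to the initial configuration on $(\eta,n)$.

Now apply Lemma 5 and (5), noting that every stream has the form $\xi\oplus\zeta$. ∎

### Completion of the proof

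Let $C\subseteq\mathbb N$ be $\Sigma^1_2$-complete, and put $U=R_{C\times2^\omega}$. By Lemma 6,
$$n\in C\iff\mathsf{start}(b,n)\Rightarrow\mathsf{ok}. \tag{6}$$
Both terms are finite and ground. With Lemma 3, this proves part 2. By Lemma 2, part 2 holds for the two weak modes as well.

For part 3, suppose $s\Rightarrow t$ for finite terms in a finite TRS. The codes of reductions from $s$ to $t$ form a nonempty $\Pi^1_1$ set, by the proof of Lemma 3. This set has a $\Delta^1_2$ member, which codes a reduction of length below $\delta^1_2$.

Suppose some $\theta<\delta^1_2$ bounded the lengths needed in (6). Choose a $\Delta^1_2$ code $w$ for $\theta+1$. By Lemma 3, $C$ is $\Sigma^1_1(w)$, and hence $\Delta^1_2$. This contradicts the $\Sigma^1_2$-completeness of $C$. ∎

## 7. Proof of Theorem E

In this section, $\Rightarrow$ means $\Rightarrow_m$. Both properties range over all finite and infinite terms, as in [6].

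A TRS is $\mathrm{WN}^\infty$ if every term reduces to a normal form. It is $\mathrm{SN}^\infty$ if it has no divergent transfinite rewrite sequence. The latter is equivalent to saying that (L2) applies in no $p$-reduction, as one sees by considering its first application.

The coding in Lemma 3 shows that $\mathrm{SN}^\infty$ is $\Pi^1_2$ and that $\mathrm{WN}^\infty$ is $\Pi^1_3$. It remains to prove hardness.

### Strong normalisation

Given $n$, extend $U$ by a new unary symbol and the rule
$$\mathsf{loop}(\mathsf{ok})\to\mathsf{loop}(\mathsf{start}(b,n)).$$
If $n\in C$, then (6) gives a sequence with infinitely many root steps, which diverges.

Conversely, suppose (L2) applies at $\pi$. From some index on, there are no steps strictly above $\pi$ and infinitely many at $\pi$. Rules of $U$ lower the level and never introduce $\mathsf{loop}$ at the root of a contractum. So these steps all use the new rule.

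Between two consecutive ones, $\mathsf{start}(b,n)$ reduces to $\mathsf{ok}$. This reduction contains no $\mathsf{loop}$, so it is a reduction of $U$, and $n\in C$.

Thus the extended system is $\mathrm{SN}^\infty$ exactly when $n\notin C$. This proves $\Pi^1_2$-hardness.

### Weak normalisation

Choose a $\Sigma^1_2$ set $P$ such that $\{n:\forall\xi\ (n,\xi)\in P\}$ is $\Pi^1_3$-complete. We adapt the stream-copying device of [6]. Given $n$, extend $R_P$ by the rules
$$d_j(i(w))\to i(d_j(w))\qquad(j=1,2;\ i=0,1),$$
$$\mathsf{loop}(w,w,y)\to\mathsf{loop}\big(d_1(w),d_2(w),\mathsf{start}(\mathsf{zip}(w),n)\big), \tag{7}$$
$$\mathsf{loop}(w,w',\mathsf{ok})\to\mathsf{ok}. \tag{8}$$

Any common reduct of terms $d_1(u)$ and $d_2(u')$ is a binary stream. Indeed, a reduct of $d_j(u)$ either has root $d_j$, or has the form $i(v)$ with $v$ a reduct of some $d_j(u'')$. So a common reduct starts with a bit, and its argument is again a common reduct of this kind.

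For a stream $\xi$, the only normal form of $d_j(\xi)$ is $\xi$. Hence $\xi$ is the only common reduct of $d_1(\xi)$ and $d_2(\xi)$.

**Case 1: $(n,\xi)\notin P$ for some $\xi$.** Consider
$$t_0=\mathsf{loop}\big(d_1(\xi),d_2(\xi),\mathsf{start}(\mathsf{zip}(\xi),n)\big).$$
By Lemma 6, its third argument cannot reduce to $\mathsf{ok}$. So the first root step of any reduction from $t_0$ uses (7) with $w=\xi$, and returns to $t_0$.

By (R3), every reduct of $t_0$ is therefore reachable without root steps. If its first two arguments are normal forms, both equal $\xi$, and (7) applies. So $t_0$ has no normal form.

**Case 2: $(n,\xi)\in P$ for all $\xi$.** Call a term *stable* if none of its reducts admits a root step. We first show that every term $t$ has a stable reduct.

If the root of $t$ is not $\mathsf{loop}$, give $d_1,d_2$ level 1. The levels show that every reduction from $t$ has at most three root steps. A reduction with the maximum number of root steps ends in a stable term.

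Suppose the root is $\mathsf{loop}$ and $t$ has no stable reduct. Then $\mathsf{ok}$ is not a reduct of $t$, so (8) never applies at the root. Moreover, every reduct of $t$ reduces without root steps to a term admitting a root step. Using this twice gives
$$t\Rightarrow\mathsf{loop}(u,u,y)\to\mathsf{loop}(d_1(u),d_2(u),\dots)\Rightarrow\mathsf{loop}(v,v,y'),$$
where the last reduction has no root steps. Then $v$ is a common reduct of $d_1(u)$ and $d_2(u)$, so it is a stream. Applying (7), Lemma 6 and (8) reduces the last term to $\mathsf{ok}$, a contradiction.

Now choose a stable reduct for each term $t$. If it is a variable, let $\mathrm{nf}(t)$ be that variable. If it is $h(t_1,\dots,t_k)$, define corecursively
$$\mathrm{nf}(t)=h(\mathrm{nf}(t_1),\dots,\mathrm{nf}(t_k)).$$

The graph of $\mathrm{nf}$ is a post-fixed point of $Y\mapsto\;\Rightarrow;\overline Y$. By (R3) and (R4), $N_{\omega_1}=\;\Rightarrow$. Lemma 1 with $\kappa=\omega_1$ therefore gives $t\Rightarrow\mathrm{nf}(t)$ for every $t$.

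Every subterm of $\mathrm{nf}(t)$ has the form $\mathrm{nf}(t')$. It is reached from the chosen stable reduct of $t'$ by reducing the arguments, so it admits no root step. Hence $\mathrm{nf}(t)$ is a normal form.

The extended system is thus $\mathrm{WN}^\infty$ exactly when $(n,\xi)\in P$ for all $\xi$. This proves $\Pi^1_3$-hardness. ∎

## References

1. K. R. Apt and G. D. Plotkin. Countable nondeterminism and random assignment. *Journal of the ACM* 33, 1986.
2. P. Bahr. Partial order infinitary term rewriting. *Logical Methods in Computer Science* 10(2:6), 2014.
3. R. Cerda and A. Saurin. Compression for coinductive rewriting and the cut-elimination of non-wellfounded proofs. *MFCS 2026*, LIPIcs 386. Extended version: arXiv:2510.08420.
4. Ł. Czajka. An operational interpretation of coinductive types. arXiv:1808.05059.
5. N. Dershowitz, S. Kaplan and D. A. Plaisted. Rewrite, rewrite, rewrite, rewrite, rewrite, …. *Theoretical Computer Science* 83, 1991.
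6. J. Endrullis. Levels of undecidability in infinitary rewriting: normalization and reachability. arXiv:1003.1057, 2010.
7. J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky and A. Silva. A coinductive treatment of infinitary rewriting. arXiv:1306.6224, 2013.
8. J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky and A. Silva. Coinductive foundations of infinitary rewriting and infinitary equational logic. *Logical Methods in Computer Science* 14(1:3), 2018.
9. J. Endrullis and A. Polonsky. Infinitary rewriting coinductively. *TYPES 2011*, LIPIcs 19, 16–27, 2013.
10. E. Grädel. Finite model theory and descriptive complexity. In *Finite Model Theory and Its Applications*, Springer, 2007.
11. A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
12. J. R. Kennaway, J. W. Klop, M. R. Sleep and F.-J. de Vries. Transfinite reductions in orthogonal term rewriting systems. *Information and Computation* 119, 1995.
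13. Y. N. Moschovakis. *Descriptive Set Theory*, second edition. American Mathematical Society, 2009.
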